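\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{Remarks}{Remarks}
\newcommand{\ZA}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Leb}{\mathrm{Leb}}

\title{Decoupling of the invariant measure in backoff networks:\\ uniform counters and the monotonicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bianchi's analysis of the IEEE 802.11 backoff protocol assumes that the stations are independent in the stationary regime. Published justifications replace the uniform counters of the protocol by geometric ones and require a light load or only two backoff stages. We prove asymptotic independence, and the exactness of Bianchi's fixed point, for uniform counters. When the window doubles without bound, this holds at every load. With a maximal window, and with or without a retry limit, it holds whenever the predicted collision probability is at most one half. We also disprove the conjecture of Cho, Le Boudec and Jiang that nonincreasing attempt rates make the mean field equation globally stable. In our example the equilibrium is unique, but the invariant measure gives exponentially small mass to a neighborhood of it.
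\end{abstract}

\noindent{\em Keywords:} Decoupling approximation, exponential backoff, invariant measure, McKean-Vlasov equation, mean field limit.

\section{Introduction}

Much of the performance analysis of wireless local area networks rests on a calculation of Bianchi \cite{Bianchi}. In his model, $N$ stations share a slotted channel and always have a packet to send. A station in backoff stage $k$ draws a counter uniformly from a window of $W_k$ slots, and attempts a transmission when the counter expires. If no other station attempts in that slot, it succeeds and returns to stage $0$. Otherwise it moves to the next stage, where the window is twice as long. Bianchi assumed that attempts collide independently with a common probability, and obtained that probability from a fixed point equation. This assumption is known as the {\em decoupling approximation}.

Mean field theory justifies decoupling over finite time durations, but Bianchi's formula is a statement about the invariant measure. That measure depends on the large time behavior of the limiting dynamics, and uniqueness of the fixed point does not determine it \cite{BLB}. Borkar and Sundaresan \cite{BS} proved a large deviation principle for the invariant measure of finite state mean field models, with a rate function built from the $\omega$-limit sets of the McKean-Vlasov equation. Their theorem takes these sets as given. It leaves open whether, for a particular protocol, the invariant measure concentrates at Bianchi's fixed point.

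Published answers to this question all use geometric counters, which turn the limiting dynamics into an ordinary differential equation (ODE). Let $q_k/N$ be the attempt probability in stage $k$, so that $q_0$ corresponds to $2N/W_0$. Sharma, Ganesh and Key \cite{SGK} proved global stability for two stages. Bordenave, McDonald and Prouti\`ere \cite{BMP} proved it for unbounded doubling when $q_0<\ln 2$. Cho, Le Boudec and Jiang \cite{CLJ} proved it for finitely many stages when every $q_k\le 1$. They also gave a numerical example of oscillation with two classes of stations, and conjectured that global stability holds whenever $q_k$ is nonincreasing in $k$. See \cite{Duffy} for a survey, and \cite{CMB} for a recent warning that metastability can make mean field conclusions about exponential backoff misleading.

This paper has two goals.
\begin{enumerate}
\item Prove decoupling of the invariant measure for the model Bianchi actually studied, with uniform counters. We do so at every load for unbounded doubling, and up to a collision probability of $1/2$ when the window is capped.
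\item Decide the monotonicity conjecture. We show that it is false, and that decoupling of the invariant measure fails with it.
\end{enumerate}
We do not settle the case of a capped window with a collision probability above $1/2$.

The main arguments and the organization are as follows. Section \ref{sec:model} states the results. Section \ref{sec:limit} identifies the limiting dynamics for uniform counters as a system of nonlinear renewal equations. These preserve the natural order only while the total attempt rate $Q$ is at most $1$, because the success rate $Qe^{-Q}$ decreases beyond that point. The same threshold appears in the condition of \cite{CLJ}.

In Section \ref{sec:crossing} we show that the loss of order is harmless at the pairs of times that matter. If $Q$ falls from a high value to a low one within time $x$, the excess must have been carried by stages whose windows are not much longer than $x$. Collisions in those stages compensate for the lost successes. A stationary version of the $L^1$ contraction argument of Crandall and Tartar \cite{CT} then shows that $Q$ cannot cross any level below $\ln 2$.

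In Section \ref{sec:cycle} we construct the counterexample. With many stages the stations behave as weakly coupled oscillators. Their phases follow a version of the logit dynamics of game theory \cite{HS}, which has a stable limit cycle. A comparison of entry and exit costs, in the spirit of the Freidlin-Wentzell approach used in \cite{BS}, shows that the cycle is preferred to the equilibrium. The more technical proofs are in Sections \ref{sec:prooflimit}--\ref{sec:proofavg}.

\section{The model and main results}\label{sec:model}

A protocol consists of a set $\ZA$ of stages, a successor map $k\mapsto k^+$, and relative windows $w_k=2^{\min(k,m)}$ with $3\le m\le\infty$. We treat three cases.
\begin{itemize}
\item[({\bf P1})] Unbounded doubling: $m=\infty$, $\ZA=\{0,1,\ldots\}$ and $k^+=k+1$.
\item[({\bf P2})] A capped window, as in \cite{Bianchi}: $\ZA=\{0,\ldots,m\}$ and $k^+=\min(k+1,m)$.
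\item[({\bf P3})] A capped window and a retry limit: $\ZA=\{0,\ldots,K\}$ with $m\le K<\infty$, and $k^+=k+1$ modulo $K+1$.
\end{itemize}
Let $W$ be a positive integer and $W_k=w_kW$. A station that enters stage $k$ at the end of slot $n$ next attempts in slot $n+U$, where $U$ is drawn independently and uniformly from $\{1,\ldots,W_k\}$. It then enters stage $0$ if it was the only station to attempt, and stage $k^+$ otherwise. Its {\em counter} is the number of slots it must still wait. The stages and counters of the $N$ stations form a Markov chain. We let $W\to\infty$ with $N/W\to\lambda\in(0,\infty)$, and call $\lambda$ the load.

Write $\Gamma(z)=1-e^{-z}$ and $S(z)=ze^{-z}$. Let $k^{(i)}$ be the $i$th successor of $k$, with $k^{(0)}=k$. For $z\ge0$ define
\begin{equation}\label{eq:equil}
 a_k^{z}=S(z)\sum_{i\ge0:\ 0^{(i)}=k}\Gamma(z)^i,\qquad M(z)=\frac12\sum_k w_k a_k^{z}.
\end{equation}
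The vector $(a^z_k/z)$ is a probability distribution that increases stochastically with $z$. Hence $M$ is strictly increasing where it is finite. In the limit, Bianchi's fixed point equation is $M(z^*)=\lambda$. It predicts $z^*$ attempts per slot and the collision probability $\gamma^*=\Gamma(z^*)$.

\begin{thm}\label{thm:main}
Assume {\em({\bf P1})} with any load $\lambda$, or assume {\em({\bf P2})} or {\em({\bf P3})} with $\gamma^*\le1/2$. For all large $W$ the chain has an invariant probability measure. Under any sequence of such measures the following hold.
\begin{itemize}
\item[(a)] The numbers of attempts in a slot from the various stages converge in law to independent Poisson variables with means $a_k^{z^*}$. The fraction of attempts that collide tends to $\gamma^*$, overall and in each stage. The probability of a successful slot tends to $S(z^*)$.
\item[(b)] The empirical measure of the pairs $(\text{stage},\ \text{counter}/W)$ converges in probability to the law with density $\lambda^{-1}a_k^{z^*}(1-y/w_k)^+$ at $(k,y)\in\ZA\times[0,\infty)$. In particular, any fixed number of randomly sampled stations are asymptotically independent.
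\end{itemize}
\end{thm}

\begin{Remarks}
1. The condition $\gamma^*\le 1/2$ says that $\lambda\le M(\ln2)$. Under ({\bf P1}) it is automatic, because $M(z)=S(z)/(2-4\Gamma(z))$ tends to infinity as $z\uparrow\ln2$. The limiting success probability therefore tends to $(\ln 2)/2$ as $\lambda\to\infty$. This value was obtained in \cite{KSM} by assuming decoupling.

2. Under ({\bf P2}) and ({\bf P3}),
\begin{equation}\label{eq:Mbound}
 M(\ln 2)\le (m+2)(\ln 2)/4,
\end{equation}
with equality under ({\bf P2}). For the 802.11b windows, $W=32$ and $m=5$, the load condition under ({\bf P2}) corresponds to $N\le38$. The theorem is asymptotic and gives no rate of convergence.
\end{Remarks}

Our second result concerns geometric counters, in the continuous time form of \cite{BS}. There are $r$ stages, with attempt rates $q_0,\ldots,q_{r-1}>0$. When the empirical measure of the stages is $\xi$, put $Q=\sum_kq_k\xi(k)$. A station in stage $k$ succeeds and moves to $0$ at rate $q_ke^{-Q}$. It collides and moves to $k+1$ modulo $r$ at rate $q_k\Gamma(Q)$. The McKean-Vlasov equation of this system is the ODE of \cite{CLJ}. If the $q_k$ are nonincreasing, it has a unique equilibrium $\xi^*$ \cite[Th.~5.1]{KAMG}. Let $\wp^{(N)}$ be the invariant law of the empirical measure.

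\begin{thm}\label{thm:counter}
There exist $r$, rates $q_0\ge\cdots\ge q_{r-1}>0$, an open neighborhood $B$ of $\xi^*$, and $c>0$ such that
\[
 \wp^{(N)}(B)\le e^{-cN}\qquad\text{for all large }N.
\]
Consequently $\xi^*$ does not attract all solutions of the McKean-Vlasov equation, and there is no subsequence along which two stations become independent in the stationary regime.
\end{thm}

The rates in the example take only two values. The number of stages is very large.

\section{The limiting dynamics}\label{sec:limit}

We measure time in units of $W$ slots. Let $f_k$ be the uniform density on $[0,w_k]$. A {\em solution} is a family of nonnegative functions $a_k$ on $\mathbb{R}$, with $Q=\sum_ka_k$ locally integrable, such that
\begin{equation}\label{eq:renewal}
 a_k=f_k*e_k,\qquad e_l=S(Q)\one_{\{l=0\}}+\Gamma(Q)\sum_{k:\,k^+=l}a_k .
\end{equation}
Here $a_k$ is the rate of attempts from stage $k$, and $e_k$ is the rate of entries to it. The mass in stage $k$ with rescaled counter at least $y$, and the total mass, are
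\[
 Y_k(t,y)=\int_0^\infty e_k(t-x)\Big(1-\frac{x+y}{w_k}\Big)^+dx,\qquad \Lambda(t)=\sum_kY_k(t,0).
\]
The constant solution $a^z$ has $Q=z$ and $\Lambda=M(z)$. A {\em stationary solution} is a random solution whose law is invariant under time shifts.

\begin{thm}\label{thm:limit}
Let $W\to\infty$, $N/W\to\lambda$ and $T/W\to\infty$. Start the chains from arbitrary laws, and observe them in an independent slot chosen uniformly from $\{1,\ldots,T\}$. Every subsequence has a further subsequence, and a stationary solution with $\Lambda(\cdot)\le\lambda$, for which the following hold.
\begin{itemize}
\item[(a)] The numbers of attempts from the various stages converge in law to conditionally independent Poisson variables with means $a_k(0)$. Their expectations, and that of their sum, also converge.
\item[(b)] The numbers of stations in stage $k$ with counter at least $yW$, divided by $W$, converge jointly in law to $Y_k(0,y)$.
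\end{itemize}
\end{thm}

\begin{proof} See Section \ref{sec:prooflimit}. \end{proof}

The next lemma says that stages with long windows can account for only a limited part of a fall in $Q$.

\begin{lemma}\label{lem:fall}
Let a solution satisfy $\Lambda(\cdot)\le\lambda\le M(\ln2)$ with $\lambda<\infty$. Then $Q$ is bounded and continuous. For all $t$ and all $x>0$,
\begin{equation}\label{eq:fall}
 Q(t)-Q(t+x)\le\sum_{k:\,w_k<2x}a_k(t)+0.64 .
\end{equation}
\end{lemma}

\begin{proof}
Split the integrals in $Q(t)=\sum_kw_k^{-1}\int_0^{w_k}e_k(t-x)\,dx$ at $x=1/2$. The part with $x\le1/2$ is at most $2\Lambda(t)$. The other part is at most $2\Lambda(t-1/2)$. So $Q\le4\lambda$. Since $\sum_ke_k=Q$ and $\sum_k1/w_k<\infty$, the function $Q$ is Lipschitz.

We claim that
\begin{equation}\label{eq:entries}
 e_k\le0.64\quad(k<m),\qquad \sum_{k\ge m}e_k\le1.28 .
\end{equation}
If $k\geq 1$ is entered only from $k-1$, then $e_k\le a_{k-1}\le\sup e_{k-1}$. So the first bound need only be checked for $k=0$. Under ({\bf P1}) and ({\bf P2}) it follows from $e_0=S(Q)\le 1/e$. This proves the claim for ({\bf P1}).

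Let $m<\infty$ and $\mu=2^{1-m}\lambda$. By (\ref{eq:Mbound}) and $m\ge3$, we have $\mu\le0.217$. Suppose that $0\le g\le\sum_{k\ge m}e_k$ and $g\le b$. For a given value of $(f_m*g)(t)$, the integral $\int_0^{w_m}g(t-x)(1-x/w_m)\,dx$ is smallest when $g(t-x)$ equals $b$ on an interval ending at $x=w_m$ and vanishes elsewhere. This integral is at most $\lambda$, and therefore
\begin{equation}\label{eq:bath}
 (f_m*g)^2\le\mu b .
\end{equation}
Under ({\bf P3}), put $\alpha=\sup a_K$. Then
\[
 e_0\le\max_{y\geq 0}\,[S(y)+\alpha\Gamma(y)]=\alpha+e^{-1-\alpha},
\]
and the same bound holds for $e_K$. Now (\ref{eq:bath}) gives $\alpha^2\le0.217(\alpha+e^{-1-\alpha})$. Hence $\alpha\le0.38$ and $e_0\le0.38+e^{-1.38}<0.64$. In both capped cases, $b=\sup\sum_{k\ge m}e_k$ satisfies
\[
 b\le\sup a_{m-1}+\sup\sum_{k\ge m}a_k\le0.64+\sqrt{0.217\,b}.
\]
So $b\le1.28$, and (\ref{eq:entries}) follows.

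Finally, $a_k(t)-a_k(t+x)\le w_k^{-1}\int_{t-w_k}^{t-w_k+x}e_k$. Let $2^j$ be the smallest window that is at least $2x$, if there is one. By (\ref{eq:entries}), the stages with $w_k\ge2^j$ contribute at most $1.28\,x2^{-j}\le0.64$ to the left side of (\ref{eq:fall}). Each other stage contributes at most $a_k(t)$.
\end{proof}

\section{Invariant measure: A level crossing approach}\label{sec:crossing}

The proof of Theorem \ref{thm:main} has the following steps.
\begin{itemize}
\item Lemma \ref{lem:kernel} compares the future attempts of packets that start in different stages.
\item Lemma \ref{lem:cross} combines this with (\ref{eq:fall}) to show that a stationary solution crosses no level below $\ln2$. This is the main step.
\item Lemma \ref{lem:rigid} uses the bound on the mass to conclude that the solution is constant.
\item Subsections \ref{sub:cap} and \ref{sub:unb} identify the constant. Under ({\bf P1}) we must also rule out an escape of mass to high stages.
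\end{itemize}

For $\gamma\in(0,1)$ define
\begin{equation}\label{eq:G}
 G_k=\sum_{i\ge0}\gamma^i\,f_{k^{(0)}}*\cdots*f_{k^{(i)}} .
\end{equation}
This is the attempt intensity of a packet that enters stage $k$ at time $0$ and collides with probability $\gamma$ at each attempt. It is positive on $(0,\infty)$, and its integral is $1/(1-\gamma)$ for every $k$.

\begin{lemma}\label{lem:kernel}
If $0<\gamma\le1/2$ and $w_k<2x$, then $G_0(x)\le3G_{k^+}(x)$.
\end{lemma}

\begin{proof} See Section \ref{sec:proofkernel}. \end{proof}

\begin{lemma}\label{lem:cross}
Let a stationary solution satisfy $\Lambda(\cdot)\le\lambda\le M(\ln2)$ with $\lambda<\infty$. Then, almost surely, $\min(Q(t),\ln2)$ does not depend on $t$.
\end{lemma}

\begin{proof}
Fix $z\in(0,\ln2)$ and take $\gamma=\Gamma(z)$ in (\ref{eq:G}). Put $v=Q-z$ and $\delta=\Gamma(Q)-\gamma$. These two functions have the same sign.

{\em Step 1: A representation of $v$.} Write the entry rates as
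\[
 e_l=b_l+\gamma\sum_{k:\,k^+=l}a_k,\qquad b_l=S(Q)\one_{\{l=0\}}+\delta\sum_{k:\,k^+=l}a_k .
\]
Substitute this repeatedly in $Q=\sum_lf_l*e_l$. After $n$ substitutions the remainder is nonnegative and has expectation $\gamma^n\E Q(0)$. Therefore $Q=\sum_lG_l*b_l$. Since $z=S(z)\int G_0$, we get
\begin{equation}\label{eq:past}
 v(t)=\int_0^\infty F(t-x,x)\,dx,
\end{equation}
where
\[
 F(t,x)=\delta(t)\sum_ka_k(t)G_{k^+}(x)+\big[S(Q(t))-S(z)\big]G_0(x).
\]
The integral $\int|F(t,x)|\,dx$ is bounded uniformly in $t$. Each $G_k$ has integral $e^z$, and $\delta Q+S(Q)=e^{-z}Q$. So we also have
\begin{equation}\label{eq:future}
 v(t)=\int_0^\infty F(t,x)\,dx .
\end{equation}

{\em Step 2: The sign of $F$.} We claim that
\begin{align}
 F(t,x)&<0&&\text{if }v(t)<0,\label{eq:neg}\\
 F(t,x)&\ge0&&\text{if }v(t)\ge0>v(t+x).\label{eq:pos}
\end{align}
The first statement holds because $S$ is strictly increasing on $[0,1]$. For the second we may assume that $v=v(t)>0$. Then
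\[
 F(t,x)=\delta(t)\Big[\sum_ka_k(t)G_{k^+}(x)-\theta G_0(x)\Big],\qquad
 \theta=z-\frac{v}{e^v-1}.
\]
We have $\theta\le\theta_0(v):=\ln2-v/(e^v-1)$. The function $\theta_0$ is increasing and concave, and it vanishes at $\ln2$. So (\ref{eq:pos}) holds if $v\le\ln2$. The tangent to $\theta_0$ at $\ln 3$ gives
\[
 \theta_0(v)\le\ln2-\tfrac12\ln3+\tfrac14(3\ln3-2)(v-\ln3)\le0.324\,v-0.212 .
\]
Hence $3\theta\le v-0.64$ for $v>\ln2$. Since $Q(t)-Q(t+x)>v$, Lemmas \ref{lem:kernel} and \ref{lem:fall} yield
\[
 \sum_ka_k(t)G_{k^+}(x)\ge\frac{G_0(x)}3\sum_{k:\,w_k<2x}a_k(t)\ge\frac{v-0.64}{3}\,G_0(x)\ge\theta G_0(x).
\]
This proves (\ref{eq:pos}).

{\em Step 3: No crossings.} Compute $\E[v(0);\,v(0)<0]$ first from (\ref{eq:past}) and stationarity, and then from (\ref{eq:future}). This gives
\[
 \int_0^\infty\E[F(0,x);\,v(x)<0]\,dx=\int_0^\infty\E[F(0,x);\,v(0)<0]\,dx .
\]
Cancel the common part to obtain
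\[
 \int_0^\infty\E[F(0,x);\,v(0)\ge0>v(x)]\,dx=\int_0^\infty\E[F(0,x);\,v(0)<0\le v(x)]\,dx .
\]
The left side is nonnegative by (\ref{eq:pos}). By (\ref{eq:neg}), it follows that $\PP(Q(0)<z\le Q(x))=0$ for almost every $x>0$.

Apply this to all rational $z\in(0,\ln 2)$. For almost every $x>0$ we find $\min(Q(x),\ln2)\le\min(Q(0),\ln2)$ almost surely. The two sides have the same law, so they are equal. Continuity of $Q$ and stationarity complete the proof.
\end{proof}

\begin{lemma}\label{lem:rigid}
Under the hypothesis of Lemma \ref{lem:cross}, the solution is almost surely the constant $a^Z$, for a random level $Z$ with $M(Z)\le\lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cross}, $Q$ is constant unless $Q(t)\ge\ln2$ for all $t$. Suppose that this shift invariant event has positive probability, and condition on it. Take $z\in(0,\ln2]$ with $M(z)<\infty$, and define $\gamma$ and $\delta\ge0$ as before. Put
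\[
 \ell_k=\frac12\sum_{i\ge0}\gamma^iw_{k^{(i)}}=\frac{1-\gamma}2\sum_{i\ge0}\gamma^i\big(w_{k^{(0)}}+\cdots+w_{k^{(i)}}\big).
\]
Each sum of consecutive windows is smallest when it starts at stage $0$, so $\ell_k\ge\ell_0$. Moreover $\ell_k=w_k/2+\gamma\ell_{k^+}$, the ratio $\ell_k/w_k$ is bounded, and $M(z)=S(z)\ell_0$. By stationarity $\E a_k=\E e_k$. Hence
\begin{align*}
 \lambda\ge\E\Lambda=\sum_k(\ell_k-\gamma\ell_{k^+})\E a_k
 &=\E\Big[S(Q)\ell_0+\delta\sum_ka_k\ell_{k^+}\Big]\\
 &\ge\ell_0\,\E[S(Q)+\delta Q]=\frac{M(z)}{z}\,\E Q .
\end{align*}
Under ({\bf P1}) this is impossible for $z$ close to $\ln2$. In the capped cases take $z=\ln2$. We get $\E Q\le\ln2$, and so $Q\equiv\ln2$.

Thus $Q$ is almost surely a constant $Z$. Conditionally on $Z$, repeated substitution in (\ref{eq:renewal}) gives $a_k=a_k^Z$. The mass is then $M(Z)$.
\end{proof}

\subsection{Invariant measure: Capped windows}\label{sub:cap}

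\begin{proof}[Proof of Theorem \ref{thm:main} under {\em({\bf P2})} and {\em({\bf P3})}]
The chain is finite, so it has an invariant measure. Start from any such measure and apply Theorem \ref{thm:limit} with $T=W^2$. By Lemma \ref{lem:rigid}, each subsequential limit is a constant solution $a^Z$. There are finitely many stages, so part (b) of Theorem \ref{thm:limit} gives $M(Z)=\lambda$. Hence $Z=z^*$ along every subsequence.

The statements on laws now follow from Theorem \ref{thm:limit}. The expected number of attempts from stage $k$ tends to $a_k^{z^*}$, and the probability of a success from that stage tends to $a_k^{z^*}e^{-z^*}$. This gives the collision fraction in stage $k$. The overall fraction is obtained in the same way.
\end{proof}

\subsection{Invariant measure: Unbounded doubling}\label{sub:unb}

\begin{proof}[Proof of Theorem \ref{thm:main} under {\em({\bf P1})}]
Fix $\beta\in(\gamma^*,1/2)$. We claim that there is a $k_0$ with the following property for all large $W$. From any initial state of $N-1$ stations, and for any $T\ge2^{k_0}W$, the expected fraction of the first $T$ slots that contain an attempt is at most $\beta$. If not, there is a violating sequence with $W\to\infty$ and $T/W\to\infty$. By Theorem \ref{thm:limit} and Lemma \ref{lem:rigid}, the fraction converges along a subsequence to $\E\Gamma(Z)\le\gamma^*$. This contradiction proves the claim.

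Now tag a station that enters a stage $k\ge k_0$. Until it attempts, the others evolve as a system of $N-1$ stations, independently of its delay. The delay is uniform over $W_k$ slots. So the attempt collides with conditional probability at most $\beta$, whatever the past.

It follows that, for $k\ge k_0$, a new packet spends on average at most $W\sum_{j\ge k}2^j\beta^{j-k_0}$ slots in stages $k$ and above. Likewise, the packet present initially has finite mean duration. Each new packet begins with a fresh delay of mean at least $W/2$. By Wald's identity, the station starts at most $2(T+W)/W$ packets on average in $T$ slots. Therefore, from every initial state,
\begin{equation}\label{eq:tail}
 \limsup_{T\to\infty}\frac1T\sum_{n\le T}\PP(\text{the station is in a stage}\ge k\text{ in slot }n)\le C(2\beta)^k,
\end{equation}
where $C$ does not depend on $W$.

The time averaged laws of the chain are thus tight, and an invariant measure exists. By Fatou's lemma, (\ref{eq:tail}) also bounds the probability of a stage $\ge k$ under every invariant measure. So no mass is lost in part (b) of Theorem \ref{thm:limit}, and $\E M(Z)=\lambda$. Together with $M(Z)\le\lambda$, this gives $Z=z^*$. We conclude as in Subsection \ref{sub:cap}.
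\end{proof}

\section{Invariant measure: Monotone rates and a limit cycle}\label{sec:cycle}

We now prove Theorem \ref{thm:counter}.

\subsection{The example and its averaged equation}

Let $V$ be a rational number slightly larger than $2\pi$, and let $R$ be a large integer. Let $n$ be the smallest multiple of the denominator of $V$ that exceeds $e^{2R/3}$. Give rate $R+V$ to the first $3n(R+V)$ stages, and rate $R$ to the remaining $nR$ stages. Put
\[
 D=\sum_k\frac1{q_k}=4n,\qquad \vartheta_k=\frac1D\sum_{i<k}\frac1{q_i},\qquad \varepsilon=Re^{-R}.
\]
A station that always collides passes through all the stages in mean time $D$. We regard $\vartheta_k$ as a point of the circle $\mathbb{T}=\mathbb{R}/\mathbb{Z}$. The fast stages are exactly those with $\vartheta_k\in[0,3/4)$. As $R\to\infty$,
\begin{equation}\label{eq:scales}
 \varepsilon D\to0,\qquad \varepsilon RD^2\to\infty .
\end{equation}
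The first limit says that successes are rare on the scale of one passage. The second says that a station keeps its phase between successes.

Define the phase of a station in stage $k$ at time $t$ to be $t/D-\vartheta_k\in\mathbb{T}$. Let $\nu_N(\tau)$ be the empirical measure of the phases at time $t=\tau/\varepsilon$. For a measure $\nu$ on $\mathbb{T}$, write
\[
 h_\nu(\phi)=-V\nu\big((\phi-3/4,\phi]\big).
\]
Then $Q=R-h_{\nu_N}(t/D)$. A station in stage $k$ succeeds at rate
\begin{equation}\label{eq:succ}
 \varepsilon\,(q_k/R)\exp h_{\nu_N}(t/D),
\end{equation}
and its phase then becomes $t/D$.

We also need a {\em tilted} system, in which (\ref{eq:succ}) is multiplied by $\exp u(\varepsilon t,t/D)$ for a continuous function $u$ on $[0,\infty)\times\mathbb{T}$. The collision rates are unchanged. The corresponding averaged equation is
\begin{equation}\label{eq:avg}
 \dot\nu(\tau)=e^{h_\nu(\phi)+u(\tau,\phi)}\,d\phi-\nu\int_{\mathbb{T}}e^{h_\nu(\phi)+u(\tau,\phi)}\,d\phi .
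\end{equation}
Let $\hat\nu_j=\int e^{-2\pi \mathrm{i}j\phi}\,\nu(d\phi)$. We metrize weak convergence of probability measures by
\[
 d(\nu,\nu')^2=\sum_{j\ne0}j^{-2}|\hat\nu_j-\hat\nu'_j|^2 .
\]
The Fourier coefficients of $h_\nu$ are $\kappa_j\hat\nu_j$, where
\begin{equation}\label{eq:kappa}
 \kappa_j=\frac{\mathrm{i}V(1-\mathrm{i}^j)}{2\pi j},\qquad j\neq0 .
\end{equation}
So $\|h_\nu-h_{\nu'}\|_{L^2}\le Vd(\nu,\nu')$, and the right side of (\ref{eq:avg}) is Lipschitz for $d$. Let $\Phi_\tau$ denote the flow for $u=0$. Lebesgue measure, $\Leb$, is a fixed point of this flow.

\begin{lemma}\label{lem:avg}
Fix $V$, $u$, $T$ and $\eta>0$. There are constants $c,C,R_0>0$ such that, for all $R\ge R_0$, all $N$ and all initial states,
\[
 \PP\Big(\sup_{\tau\le T}d(\nu_N(\tau),\nu(\tau))>\eta\Big)\le Ce^{-cN}.
\]
Here $\nu$ solves (\ref{eq:avg}) with $\nu(0)=\nu_N(0)$. The constants $c$ and $C$ do not depend on $R$.
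\end{lemma}

\begin{proof} See Section \ref{sec:proofavg}. \end{proof}

\begin{lemma}\label{lem:hopf}
For $V$ slightly larger than $2\pi$, the flow $\Phi$ has a rotation invariant periodic orbit $\OO$, not containing $\Leb$, with the following properties.
\begin{itemize}
\item[(a)] $\OO$ uniformly attracts one of its $d$-neighborhoods.
\item[(b)] $\OO$ attracts measures with continuous densities that are arbitrarily close to $1$ in the uniform norm.
\end{itemize}
\end{lemma}

\begin{proof}
A change of time, with speed between $e^{-V}$ and $1$, turns the equation into
\[
 \dot\nu=g_\nu\,d\phi-\nu,\qquad g_\nu=e^{h_\nu}\Big/\int e^{h_\nu}.
\]
This vector field is analytic on the signed measures of mass one, equipped with the total variation norm. It commutes with rotations. Its derivative at $\Leb$ is $-I$ plus a compact convolution operator, and has spectrum $\{-1\}\cup\{\kappa_j-1:j\ne0\}$.

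At $V=2\pi$ we have $\kappa_1=1+\mathrm{i}$, $\kappa_2=\mathrm{i}$, and $\operatorname{Re}\kappa_j\le1/5$ for $|j|\ge2$. Thus a pair of simple eigenvalues crosses the imaginary axis at $\pm\mathrm{i}$ with positive speed as $V$ increases. The rest of the spectrum stays strictly to the left.

We use the Hopf bifurcation theorem in Banach spaces \cite[Ch.~2--3]{HI}. In this situation, it states that if the cubic coefficient of the normal form has negative real part, then there is a unique small periodic orbit for $V$ slightly above $2\pi$. This orbit is asymptotically stable, and it is the forward limit of orbits that tend to the equilibrium in backward time.

To compute the coefficient, take $V=2\pi$ and put $\zeta=\hat\nu_1$ and $h_j=\kappa_j\hat\nu_j$. By rotation invariance, $\hat\nu_j=O(|\zeta|^{|j|})$ on the center manifold. Expanding the exponential and its integral gives
\[
 \hat g_1=h_1+h_2\bar h_1-\tfrac12|h_1|^2h_1+O(|\zeta|^4),\qquad \hat g_2=h_2+\tfrac12h_1^2+O(|\zeta|^3).
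\]
Write $\hat\nu_2=b\zeta^2+O(|\zeta|^3)$. The equation for the second coefficient gives $2\mathrm{i}b=(\mathrm{i}-1)b+\mathrm{i}$, so $b=(1+\mathrm{i})/2$. To third order, $h_2\bar h_1=\mathrm{i}|\zeta|^2\zeta$ and $\frac12|h_1|^2h_1=(1+\mathrm{i})|\zeta|^2\zeta$. Hence
\[
 \dot\zeta=\mathrm{i}\zeta-|\zeta|^2\zeta+O(|\zeta|^4),
\]
and the theorem applies. The periodic orbit $\OO$ is rotation invariant by uniqueness.

Every bounded complete orbit has density $\int_0^\infty e^{-x}g_{\nu(\tau-x)}\,dx$ at time $\tau$. It therefore consists of probability measures without atoms, which in turn makes $g_\nu$ and the density continuous. On an orbit that tends to $\Leb$ in backward time, the same formula shows that the density tends uniformly to $1$. This proves (b).

For (a), return to the original time and apply variation of constants to (\ref{eq:avg}). It writes $\Phi_\tau\nu$ as a multiple of $\nu$, of mass at most $\exp(-e^{-V}\tau)$, plus a density that depends continuously on $\nu$ from $d$ to $L^1$. Take $\tau$ large. Then $\Phi_\tau$ maps a sufficiently small $d$-neighborhood of $\OO$ into a total variation neighborhood that $\OO$ attracts uniformly.
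\end{proof}

\subsection{The cycle is preferred to the equilibrium}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Fix a rational $V$ as in Lemma \ref{lem:hopf}.

{\em Step 1: Leaving the cycle is costly.} Choose $\rho>0$ so that $\OO$ uniformly attracts $\mathcal{U}=\{\nu:d(\nu,\OO)<\rho\}$, and $d(\Leb,\OO)>2\rho$. Choose $T\geq 1$ so that $\Phi_T(\mathcal{U})$ lies within $\rho/3$ of $\OO$. Lemma \ref{lem:avg}, the Markov property and the rotation invariance of $\mathcal{U}$ give
\begin{equation}\label{eq:exit}
 \PP\big(\nu_N(jT)\notin\mathcal{U}\big)\le jCe^{-c_0N},\qquad j\ge1,
\end{equation}
from every initial state with $\nu_N(0)\in\mathcal{U}$. This holds for all large $R$, with $c_0>0$ independent of $R$.

{\em Step 2: Reaching the cycle is cheap.} Let $\sigma>0$ be small. Take a continuous probability density $p$ that is attracted to $\OO$ and satisfies $\|p-1\|_\infty\le\sigma$. For $0\le\tau\le1$ let $\nu(\tau)$ have density $p_\tau=1+\tau(p-1)$, and define $u$ by
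\[
 e^{h_{\nu(\tau)}+u(\tau,\cdot)}=e^{-3V/4}p_\tau+p-1 .
\]
Then $\nu$ solves (\ref{eq:avg}), and $\|u\|_\infty\le C\sigma$.

Use this tilt for $\tau\le1$, and no tilt afterwards. Choose $j$ so that $\Phi_{jT-1}(p\,d\phi)\in\mathcal{U}$. By Lemma \ref{lem:avg} and continuous dependence, there is an $\eta\in(0,\rho)$ with the following property for large $R$ and $N$. From every state with $d(\nu_N(0),\Leb)<\eta$, the event $A=\{\nu_N(jT)\in\mathcal{U}\}$ has tilted probability $\tilde\PP(A)\ge1/2$.

By (\ref{eq:succ}), the untilted success rate of a station is at most $2$ per unit of $\tau$. The relative entropy of the tilted path law with respect to the original one is therefore
\[
 H\le2N\sup\,(ue^u-e^u+1)\le C_1\sigma^2N,
\]
with $C_1$ independent of $R$ and $\sigma$. Fix $\sigma$ so that $C_1\sigma^2\le c_0/4$. The entropy inequality $\tilde\PP(A)\ln(1/\PP(A))\le H+\ln2$ then gives
\begin{equation}\label{eq:entry}
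 \PP\big(\nu_N(jT)\in\mathcal{U}\big)\ge\tfrac14e^{-c_0N/2}\qquad\text{if }d(\nu_N(0),\Leb)<\eta .
\end{equation}

{\em Step 3: Balance.} Let $B$ be the open set of stage distributions whose phase law at time $0$ is at distance less than $\eta$ from $\Leb$. The equilibrium has $\xi^*(k)$ proportional to $\gamma^k/q_k$, for some $\gamma\ge1-e^{-R}$. Since $re^{-R}\to0$, its phase law tends to $\Leb$ as $R\to\infty$. Fix $R$ so large that $\xi^*\in B$ and (\ref{eq:exit}) and (\ref{eq:entry}) hold.

In the stationary regime, $\PP(\nu_N(\tau)\in\mathcal{U})$ does not depend on $\tau$, because $\mathcal{U}$ is rotation invariant. Therefore, for large $N$,
\begin{align*}
 \tfrac14e^{-c_0N/2}\,\wp^{(N)}(B)&\le\PP\big(\nu_N(0)\notin\mathcal{U},\ \nu_N(jT)\in\mathcal{U}\big)\\
 &=\PP\big(\nu_N(0)\in\mathcal{U},\ \nu_N(jT)\notin\mathcal{U}\big)\le jCe^{-c_0N}.
\end{align*}
This proves the bound with $c=c_0/3$.

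Every limit point $\wp$ of $\wp^{(N)}$ is invariant under the McKean-Vlasov flow \cite{BLB}, and it satisfies $\wp(B)=0$. So $\xi^*$ does not attract all solutions. Nor is $\wp$ a point mass, since $\xi^*$ is the only equilibrium. Hence some $\xi(k)$ has positive variance under $\wp$. This variance is the limiting covariance of the indicators that two given stations are in stage $k$.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:prooflimit}

For $n\ge1$, let $A_k(n)$ be the number of attempts from stage $k$ in slot $n$. Let $I_k(n)$ be the number of entries to stage $k$ at the end of that slot, and set $I_k(n)=0$ for $n\le0$. Write
\[
 \bar a_k(n)=\frac1{W_k}\sum_{i=1}^{W_k}I_k(n-i),\qquad \langle X\rangle=\frac1T\sum_{n=1}^T\E X(n).
\]

{\em Step 1: Moments.} A station can enter stage $k$ more than $j$ times in $W_k$ consecutive slots only if $j$ successive stage $k$ delays sum to less than $W_k$. This has probability at most $1/j!$. Summing over the stations gives
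\begin{equation}\label{eq:mom}
 \|\bar a_k(n)\|_{L^2}\le C/w_k,\qquad \langle I_k\rangle\le C .
\end{equation}

{\em Step 2: Poisson approximation in one slot.} Let $\mathcal{G}_{n-1}$ record the initial state and the identities of the stations that attempted in each slot before $n$. Given $\mathcal{G}_{n-1}$, the unexpired delays are independent, and each one drawn after time $0$ is uniform on its remaining possible values. So the stations attempt independently in slot $n$. A station that entered stage $k$ at the end of slot $n-i$, and has since been silent, attempts with probability $p=1/(W_k-i+1)$. The initial counters account for at most $N=o(T)$ attempts in all, and are negligible under $\langle\cdot\rangle$.

Let $\hat a_k(n)$ be the sum of these probabilities $p$ over stage $k$. An entrant at time $n-i$ with delay $U$ contributes $\one_{\{U\ge i\}}/(W_k-i+1)$ to this sum. At the moment $U$ is drawn, this contribution has conditional mean $1/W_k$ and conditional second moment $1/(W_k(W_k-i+1))$. Revealing the delays in the order in which they are drawn, we see that $\hat a_k(n)-\bar a_k(n)$ is a sum of martingale differences. By (\ref{eq:mom}),
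\[
 \big\langle(\hat a_k-\bar a_k)^2\big\rangle\le\Big\langle\sum_{\text{stage }k}p^2\Big\rangle\le C\,\frac{1+\ln W_k}{W_k}.
\]
The sum over $k$ of the square roots of these bounds tends to zero.

By Le Cam's inequality \cite{LeCam}, independent Bernoulli variables with means $p$ can be coupled to independent Poisson variables with the same means, with failure probability at most $\sum p^2$. Hence the conditional law of $(A_k(n))_k$ is close to that of independent Poisson variables with means $\bar a_k(n)$: the total variation distance tends to zero under $\langle\cdot\rangle$. For those Poisson variables, a success from stage $k$ has probability $\bar a_k\exp(-\sum_l\bar a_l)$. Let $e_l(a)$ denote the expression for $e_l$ in (\ref{eq:renewal}). We conclude that
\begin{equation}\label{eq:drift}
 \Big\langle\sum_k\big|\E[A_k(n)\mid\mathcal{G}_{n-1}]-\bar a_k(n)\big|\Big\rangle\to0,\qquad
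 \Big\langle\big|\E[I_l(n)\mid\mathcal{G}_{n-1}]-e_l(\bar a(n))\big|\Big\rangle\to0 .
\end{equation}
The conditional variance of $I_l(n)$ is at most $C\big(1+\sum_{k:\,k^+=l}\hat a_k(n)\big)$, which is bounded under $\langle\cdot\rangle$.

{\em Step 3: Passage to the limit.} Let $n_0$ be the random slot, and put $a^W_k(t)=\bar a_k(n_0+\lfloor Wt\rfloor)$. By (\ref{eq:mom}), each $a_k^W$ has bounded expected variation on compact intervals, and the tails in $k$ are uniformly small. So $a^W$ is tight in $L^1_{\rm loc}(\mathbb{R};\ell^1)$. Pass to a subsequence with limit $a$. This limit is stationary because $T/W\to\infty$.

By (\ref{eq:drift}) and the variance bound, for all $t_1<t_2$,
\[
 \frac1W\sum_{Wt_1<i\le Wt_2}I_l(n_0+i)-\int_{t_1}^{t_2}e_l(a^W(t))\,dt\to0\quad\text{in probability}.
\]
The map $a\mapsto e(a)$ is Lipschitz on the nonnegative vectors of $\ell^1$. So the rescaled entry measures converge vaguely to $e_l(a(t))\,dt$, jointly with $a^W$. The definition of $\bar a_k$ now shows that a version of $a$ solves (\ref{eq:renewal}).

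Shifting $n_0$ by up to $W$ slots changes its law by $o(1)$ in total variation. Averaging over $t\in[0,1]$, we deduce that $\bar a(n_0)$ converges in law to $a(0)$. With Step 2 and (\ref{eq:mom}), this proves (a).

{\em Step 4: Counters.} An entrant to stage $k$ at time $n-i$ is still waiting in slot $n$, with counter at least $j$, exactly when $U\ge i+j$. The number of such entrants is
\[
 \sum_{i=1}^{W_k}I_k(n-i)\,\frac{(W_k-i-j+1)^+}{W_k}
\]
plus a sum of martingale differences with variance $O(W)$. No initial counter survives in stage $k$ after slot $W_k$. Together with Step 3, this proves (b) at any fixed time $t$. Summing over finitely many stages gives $\Lambda(t)\le\lambda$ at all rational $t$. Since $\Lambda$ is lower semicontinuous, the bound holds at all $t$. \hfill$\Box$

\section{Proof of Lemma \ref{lem:kernel}}\label{sec:proofkernel}

Put $l=k^+$. We may assume that $l\ne0$. Let $h=\min(l,m)\ge1$, so that $w_l=2^h$ and $x>2^{h-2}$. Write
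\[
 G_0=\sum_{j\ge0}\gamma^jp_j,\qquad G_l=\sum_{j\ge0}\gamma^jp'_j,
\]
where $p_j$ and $p_j'$ are the convolutions in (\ref{eq:G}). We shall bound each term of $G_0(x)$ by multiples of terms of $G_l(x)$. The total multiple of $\gamma^ip_i'(x)$ that we use is called the {\em charge} on $i$. It suffices to show that every charge is at most $3$.

{\em Step 1: Two convolution inequalities.} Let $\chi_w$ be the uniform density on $[0,w]$. Suppose that two probability densities $\rho,\rho'$ on $[0,\infty)$ satisfy $\int_y^\infty\rho\le c\int_y^{y+w}\rho'$ for all $y\ge0$. Then
\[
 \chi_w*\rho\le\chi_w+c\,\chi_w*\rho'.
\]
Indeed, the left side is at most $1/w$ on $[0,w]$, and equals $w^{-1}\int_y^{y+w}\rho$ at $w+y$.

For $s<h$, the density $p_s$ is at most $2^{-s}$ and is supported in $[0,2^{s+1}-1]$. So $\int_y^\infty p_s\le2\min\{1/2,(1-y2^{-h})^+\}$. For $w\ge2^h$ and $2^h\le w'\le2w$, we deduce
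\begin{equation}\label{eq:conv}
 \chi_w*p_s\le\chi_w+2\chi_w*\chi_{w'},\qquad \chi_w*p_0\le\chi_w+\chi_w*\chi_{2^h}.
\end{equation}

{\em Step 2: No retry limit.} For $i\ge0$ we have $p_{i+h}=p_i'*p_{h-1}$. Apply (\ref{eq:conv}) to the last factor of $p_i'$, with $w'$ the next window. This gives
\begin{equation}\label{eq:term}
 p_{i+h}\le p'_i+2p'_{i+1}.
\end{equation}
These terms put a charge $\gamma^h$ on $0$, and a charge $\gamma^h+2\gamma^{h-1}\le5/2$ on each $i\ge1$.

The terms $p_s$ with $s<h$ are supported in $[0,2^h]$, where $p'_0=2^{-h}$. We charge them to $0$, each by the amount $2^{h-s}\gamma^s$. Since $x>2^{h-2}$, the term $p_s(x)$ vanishes for $s\le h-3$, and also for $s=0$ when $h=2$. The total charge on $0$ is therefore at most
\[
 2+\gamma\quad(h=1),\qquad 2\gamma+\gamma^2\quad(h=2),\qquad 4\gamma^{h-2}+2\gamma^{h-1}+\gamma^h\quad(h\ge3).
\]
Each of these is less than $3$. This proves the lemma under ({\bf P1}) and ({\bf P2}).

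{\em Step 3: A retry limit.} Let $P=K+1$ and $L=P-l$. Write $j=nP+s$ with $n\ge0$ and $0\le s\le K$. There are four kinds of terms $p_j$.
\begin{itemize}
\item If $s<h$ and $n=0$, we charge the term to $0$ as in Step 2.
\item If $h\le s<h+L-1$, then (\ref{eq:term}) holds with $i=j-h$, by the same proof. These terms charge $nP$ at most $\gamma^h$. They charge each of $nP+1,\ldots,nP+L-1$ at most $5/2$.
\item If $s\ge h+L-1$, then $p_j$ and $p_j'$ are convolutions of the same windows in different orders. So $p_j=p_j'$, and we charge $j$ the amount $1$. Here $s\ge L$, so these indices are not among those charged above.
\item If $s<h$ and $n\ge1$, then $p_j=p'_{nP-1}*p_s$. The density $p'_{nP-1}$ has a factor $\chi_{2^m}$, and $p'_{nP}=p'_{nP-1}*\chi_{2^h}$. By (\ref{eq:conv}), $p_j\le p'_{nP-1}+c_sp'_{nP}$, with $c_0=1$ and $c_s=2$ for $s\geq 1$.
\end{itemize}
For $n\ge1$, the total charge on $nP-1$ is at most $1+\sum_{s<h}\gamma^{s+1}\le2$. The total charge on $nP$ is at most $1+2\sum_{1\le s<h}\gamma^s+\gamma^h\le3$. All other charges obey the bounds of Step 2. \hfill$\Box$

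\section{Proof of Lemma \ref{lem:avg}}\label{sec:proofavg}

Constants $C$ may depend on $V$, $u$ and $T$, but not on $R$ or $N$. The notation $o(1)$ refers to $R\to\infty$, uniformly in $N$ and in the state.

{\em Step 1: Fourier coefficients.} Fix $j$ and let $\psi(\phi)=e^{-2\pi\mathrm{i}j\phi}$. Between attempts, the phase of a station grows at speed $1/D$. A collision in stage $k$ lowers it by $1/(q_kD)$, and occurs at rate $q_k(1-e^{-Q})$. By Taylor's formula and (\ref{eq:scales}), the combined drift of $\psi$ from these two effects is
\[
 O_j\Big(\frac{e^{-R}}{D}+\frac1{RD^2}\Big)=o(\varepsilon).
\]
The collisions also contribute $o(\varepsilon)$ per unit time to the quadratic variation of $\psi$.

Put $\phi_\tau=\tau/(\varepsilon D)$ and $b(\tau)=\exp\{h_{\nu_N(\tau)}(\phi_\tau)+u(\tau,\phi_\tau)\}$. Since $q_k/R=1+o(1)$, Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
 \hat\nu_{N,j}(\tau)=\hat\nu_{N,j}(0)+\int_0^\tau b(s)\big[\psi(\phi_s)-\hat\nu_{N,j}(s)\big]\,ds+o(1)+\mathcal{M}_j(\tau).
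\end{equation}
For large $R$, the martingale $\mathcal{M}_j$ has jumps of size at most $2/N$, and predictable quadratic variation at most $C/N$ on $[0,T]$. Fix an integer $J$ and $\eta'>0$. By Bernstein's inequality for martingales \cite[Lem.~2.1]{vdG}, the event
\[
 \sup_{\tau\le T}\ \max_{1\le|j|\le J}|\mathcal{M}_j(\tau)|\le\eta'
\]
has probability at least $1-8Je^{-cN}$, where $c>0$ depends on $\eta'$ but not on $R$. We work on this event. The coefficients with $|j|>J$ contribute at most $CJ^{-1/2}$ to each distance considered below.

{\em Step 2: Averaging.} Divide $[0,T]$ into periods of length $\varepsilon D=o(1)$. During each period, $\phi_\tau$ goes once around the circle. Let $\nu'$ be the value of $\nu_N$ at the start of a period. By (\ref{eq:dynkin}), throughout that period
\[
 d(\nu_N(\tau),\nu')\le C(\eta'+J^{-1/2})+o(1).
\]
The space of probability measures on $\mathbb{T}$ is compact, so $d$ and the Prokhorov metric are uniformly equivalent. Given $\alpha>0$, we may thus choose $\eta'$, $J$ and then $R_0$ so that the Prokhorov distance between $\nu_N(\tau)$ and $\nu'$ is less than $\alpha$. Then, for every $\phi$,
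\[
 |h_{\nu_N(\tau)}(\phi)-h_{\nu'}(\phi)|\le V\Big(\alpha+\nu'[\phi-\alpha,\phi+\alpha]+\nu'[\phi-\tfrac34-\alpha,\phi-\tfrac34+\alpha]\Big).
\]
The right side does not depend on $\tau$, and its integral over $\phi$ is $5V\alpha$.

We may therefore freeze $\nu_N$ at $\nu'$ in the integral in (\ref{eq:dynkin}), integrate over the period, and then unfreeze it. It follows that $\nu_N$ satisfies the integral form of (\ref{eq:avg}) on $[0,T]$, with an error of at most $C(\alpha+\eta'+J^{-1/2})+o(1)$ in the norm that defines $d$. The right side of (\ref{eq:avg}) is Lipschitz in that norm. By Gronwall's inequality, $\sup_{\tau\le T}d(\nu_N(\tau),\nu(\tau))\le\eta$ once $\alpha$, $\eta'$, $1/J$ and $1/R_0$ are small enough. \hfill$\Box$

\end{document}
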